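\documentclass[12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\res}{\operatorname{res}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{The swinging Atwood's machine has the weak Painlev\'e property
only for $M/m=3$.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find all the mass ratios for which the swinging Atwood's machine has
convergent Puiseux expansions with the maximal number of arbitrary constants.
They form a dense set. We then prove that the singularities nevertheless detect
the integrable case. For $M/m=3$, every singularity reached along a path of
finite length in complex time is algebraic. For every other positive ratio, an
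open set of solutions, containing real motions, has a non algebraic singularity.
\end{abstract}

\section{Introduction.}

In the swinging Atwood's machine two masses hang from the ends of a string
which runs over two point pulleys. The mass $M$ moves vertically, while the mass
$m$ swings in a vertical plane. Let $(x,y)=(z\sin\theta,-z\cos\theta)$ be the
position of $m$ relative to its pulley. We take $m$ and the acceleration of
gravity as units, and put
$$\mu=M/m>0,\qquad \nu=\sqrt{1+\mu},\qquad x_\pm=x\pm iy .$$
The Lagrangian is
$${\cal L}=\tfrac12\nu^2\dot z^2+\tfrac12z^2\dot\theta^2-z(\mu-\cos\theta).$$

Tufillaro~\cite{T86} integrated this system for $\mu=3$. Casasayas, Nunes and
Tufillaro~\cite{CNT} proved that it is not integrable for $\mu>3$, and left
only a discrete set of candidates in $]1,3[$. These were eliminated by
Mart\'{\i}nez and Sim\'o~\cite{MS}; see also~\cite{Pujol}. Thus for $M>m$ the
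machine is meromorphically integrable only when $\mu=3$.

The behaviour of the solutions in complex time was studied by Babelon, Talon
and Capdequi Peyran\`ere~\cite{BTC}. They found the two kinds of leading
exponents which occur below. They obtained Puiseux expansions with the maximal
number of constants for $\mu=3$ and for
\begin{equation}
\mu=\frac{4(r+k)}{2k-r},\qquad k<r<2k,\quad r\ \mbox{even},\quad \gcd(r,k)=1 .
\label{list}
\end{equation}
For $r=k+1$ the compatibility condition was checked by computer in low orders,
and convergence was tested numerically. Ramani, Dorizzi and
Grammaticos~\cite{RDG} had proposed such ``weak Painlev\'e'' expansions as a
sign of integrability. The conclusion of~\cite{BTC} is that neither these
expansions nor their Pad\'e continuation separate $\mu=3$ from the non
integrable ratios~(\ref{list}).

Our aim is to complete the list~(\ref{list}), and then to decide when
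\emph{all} singularities are of Puiseux type. Put $w=e^{i\theta}$ and let
${\cal P}=\{(z,w,\dot z,\dot w)\in\C^4:\ zw\neq0\}$ be the complex phase space.
Suppose that a solution has been continued in $\cal P$ along a path of finite
length in the $t$ plane, up to but not including the end point $t_*$. We call
$t_*$ a \emph{singularity} if the continuation does not extend to $t_*$. It is
\emph{algebraic} if, on the end of the path, $x,y,z$ are convergent Laurent
series in some $(t-t_*)^{1/k}$ with finitely many negative powers. The system
has the \emph{weak Painlev\'e property}, or quasi-Painlev\'e property, if all
singularities of all solutions are algebraic. This is the notion studied by
Shimomura~\cite{Shi} and by Filipuk and Halburd~\cite{FH}.

\begin{theorem}\label{local}
Let
$${\cal M}=\{\mu\in\,]0,8[\;:\ \sqrt{1+\mu}\in\Q\}\ \cup\ \{\mu>8:\ \mu\in\Q\}.$$
If $\mu\in{\cal M}$, there is a family of convergent Puiseux solutions, with
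$x_+$ blowing up, which fills an open subset of $\cal P$ and thus depends on four
constants. If $\mu\notin{\cal M}$, the initial conditions whose solution has
an algebraic singularity form a set of measure zero in $\cal P$.
\end{theorem}

So the weak Painlev\'e \emph{test} is passed on a dense set of ratios. Our main
result is that the \emph{property} holds for exactly one.

\begin{theorem}\label{global}
\begin{enumerate}
\item[(i)] If $\mu=3$, every singularity of every solution is algebraic.
\item[(ii)] If $\mu\ne3$, each energy level $E\neq0$ contains a non empty open
set of initial conditions whose solutions have a non algebraic singularity $t_*$.
For $E>0$ this set contains physical initial conditions, that is real ones with
$z>0$.
\item[(iii)] If $\mu\neq3,8$, one can arrange in (ii) that, along the path,
$z$ and $x_-$ tend to $0$ while $x_+$ is bounded and has no limit. Moreover,
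arbitrarily short paths, leaving this one arbitrarily close to its end, lead to
singularities where $x_+$ blows up. For $\mu\in{\cal M}$ these are the Puiseux
singularities of Theorem~\ref{local}.
\end{enumerate}
\end{theorem}

In particular, for $M>m$ the weak Painlev\'e property of the machine is
equivalent to its integrability.

It has been known since Painlev\'e that a series test can miss an accumulation
of singularities, see the examples in~\cite{FH}. Self-similar accumulations were
observed numerically in the H\'enon--Heiles system by Chang, Tabor and
Weiss~\cite{CTW}. To produce them here we use the holonomy of a quadratic planar
vector field which governs the limit $w\to\infty$. Two ideas come from the
theory of holomorphic foliations. The first is that iterates of non commuting
germs approximate flows, as in Nakai~\cite{Nakai} and Loray--Rebelo~\cite{LR}.
The second is that contracting holonomy produces convergent time integrals and
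singularities, as in Rebelo--Reis~\cite{RR} and in~\cite{CDFG}.

\section{Setup and reduction by scaling.}

We have $x_+=-izw$ and $x_-=iz/w$. With $J=z^2\dot w/w$, the equations of motion
and the energy are
\begin{gather}
\nu^2\ddot z=-\frac{J^2}{z^3}-\mu+\frac12\Big(w+\frac1w\Big),\qquad
\dot J=-\frac z2\Big(w-\frac1w\Big),\label{motion}\\
E=\frac12\nu^2\dot z^2-\frac{J^2}{2z^2}+\mu z-\frac z2\Big(w+\frac1w\Big).\nonumber
\end{gather}
They are symmetric under $w\to1/w$. Where $J\neq0$ we introduce the scale
invariant quantities
$$\sigma=\frac{\nu z\dot z}{J},\qquad \rho=\frac{z^3}{J^2},\qquad
u=\rho w,\qquad v=\frac{\rho}{w},$$
$$q=\frac{2Ez^2}{J^2}=\sigma^2-1-u-v+2\mu\rho ,$$
and a new time $\tau$ by $dt=T\,d\tau$, where $T=\nu z^2/J=\nu w/\dot w$.
A prime will always mean $d/d\tau$, so that $w'=\nu w$. Equations~(\ref{motion})
become
\begin{equation}
\begin{gathered}
\sigma'=\sigma^2-1+\tfrac12(1+\nu\sigma)u+\tfrac12(1-\nu\sigma)v-\mu\rho,\\
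\frac{\rho'}{\rho}=3\sigma+\nu(u-v),\qquad
\frac{u'}{u}=\frac{\rho'}{\rho}+\nu,\qquad
\frac{v'}{v}=\frac{\rho'}{\rho}-\nu .
\end{gathered}
\label{red}
\end{equation}
This is a polynomial vector field on $\C^4$, and the machine lives on the
invariant cone $uv=\rho^2$. Where $u\ne0$ we use $(\sigma,u,\rho)$ as coordinates
on the cone. We also have
\begin{equation}
\frac{q'}q=2\sigma+\nu(u-v),\quad
\frac{T'}T=2\sigma+\frac\nu2(u-v),\quad
\frac{z'}z=\sigma,\quad \frac{x_\pm'}{x_\pm}=\sigma\pm\nu .
\label{aux}
\end{equation}
Since $z=T^2/(\nu^2\rho)$ and $w=u/\rho$, the functions $(\sigma,u,\rho,T)$
identify $\{J\neq0\}\subset{\cal P}$ with $\C\times(\C^*)^3$. Hence a
solution of~(\ref{red}) on the cone, with $\rho\neq0$, continued along a path
in $\tau$, gives a solution in $\cal P$ along the path $t=\int T\,d\tau$. If
$q\neq0$, the initial value of $T$ can be chosen to give any energy $E\ne0$, and
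then
\begin{equation}
z=\frac{2E\rho}{q},\qquad x_+=-\frac{2iEu}{q},\qquad x_-=\frac{2iEv}{q},\qquad
T^2=\frac{2\nu^2E\rho^2}{q}.
\label{level}
\end{equation}

The plane $\Pi=\{\rho=v=0\}$ is invariant, and carries the system
\begin{equation}
\sigma'=\sigma^2-1+\tfrac12(1+\nu\sigma)u,\qquad u'=u(3\sigma+\nu+\nu u).
\label{plane}
\end{equation}
It has an invariant line $L=\{u=0\}$ and an invariant parabola $Q=\{q=0\}$.
On $Q$ we have $\sigma'=\frac12(\sigma^2-1)(3+\nu\sigma)$. The equilibria
$(\sigma,u)$ are
$$P_0=(1,0),\quad P_1=(-1,0),\quad P_2=\Big(-\frac3\nu,\frac9{\nu^2}-1\Big),
\quad P_3=(-\nu,2).$$
Near $P_1$ the functions $(q,u,v,\rho)$ are coordinates on $\C^4$. Near $P_2$,
for $\nu\neq3$, the functions $(\sigma,q,\rho)$ are coordinates on the cone. In
these coordinates the linear parts are triangular, and we read off:
\begin{equation}
\begin{array}{lll}
P_1:&\mbox{eigenvalues}\quad -2,\ \ \nu-3,\ \ -\nu-3,\ \ -3;\qquad& T'/T=-2,\\[2mm]
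P_2:&\mbox{eigenvalues}\quad \dfrac{9-\nu^2}{2\nu},\ \ \dfrac{3-\nu^2}{\nu},\ \ -\nu;
& T'/T=-\dfrac{\nu^2+3}{2\nu}.
\end{array}
\label{eig}
\end{equation}

\section{The integrable case.}

Let $\mu=3$. Tufillaro's separating variables~\cite{T86,BTC} are defined by
$$z=\frac12(\xi^2+\eta^2),\qquad w=-\Big(\frac{\xi-i\eta}{\xi+i\eta}\Big)^2 .$$
This is an unramified covering of $\{zw\neq0\}$, on which
${\cal L}=4z(\dot\xi^2+\dot\eta^2)-(\xi^4+\eta^4)/z$. In the time $s$ given by
$dt=z\,ds$, the equations separate:
\begin{equation}
\begin{aligned}
8\xi_{ss}&=E\xi-4\xi^3, &\qquad 4\xi_s^2+\xi^4-\tfrac12E\xi^2&=I,\\
8\eta_{ss}&=E\eta-4\eta^3, & 4\eta_s^2+\eta^4-\tfrac12E\eta^2&=-I.
\end{aligned}
\label{sep}
\end{equation}
So $\xi$ and $\eta$ are elliptic functions of $s$, possibly degenerate, and are
meromorphic on $\C$. If $\xi\not\equiv0$, the function $Y=1/\xi$ satisfies
\begin{equation}
8Y_{ss}=EY+4IY^3,\qquad 4Y_s^2=IY^4+\tfrac12EY^2-1 .
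\label{Y}
\end{equation}
It is therefore odd about each of its zeros, and $\xi^2$ has no residues. The
same holds for $\eta^2$. Hence $t$, like $x,y,z$, is a meromorphic function of
$s\in\C$, and it is not constant.

Suppose first that $I=0$. Then the first equation~(\ref{Y}) is linear, and
$\xi^2=(4Y_s/Y)_s$; similarly for $\eta$. Thus $t,x,y,z$ are rational functions
of $\exp(s\sqrt{E/8})$, or of $s$ when $E=0$. The solution is an algebraic
function of $t$, and there is nothing more to prove.

Suppose now that $I\neq0$. A path of finite length in $t$ gives a path in $s$
with $\int|z|\,|ds|<\infty$. We claim that this path is bounded. If not, it
contains arcs $\gamma_n$, running from a point $s_n$ to the circle $|s-s_n|=1$,
such that $\int_{\gamma_n}|z|\,|ds|\to0$. By~(\ref{sep}) the spherical
derivative $|\xi_s|/(1+|\xi|^2)$ is bounded on $\C$, and so is that of $\eta$.
By Marty's criterion, a subsequence of the translates $\xi(s_n+\cdot)$,
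$\eta(s_n+\cdot)$ converges locally uniformly in the spherical metric. The second
equation~(\ref{Y}) prevents the limits $\hat\xi,\hat\eta$ from being identically
infinite. So they are meromorphic solutions of~(\ref{sep}), with the same $E$
and $I$.

The function $\hat z=(\hat\xi^2+\hat\eta^2)/2$ is not identically zero. Indeed,
if $\hat\eta=\pm i\hat\xi$, the two second order equations force $\hat\xi=0$,
hence $I=0$. We can thus choose an annulus $r_1\le|s|\le r_2<1$ containing no
pole of $\hat\xi,\hat\eta$ and no zero of $\hat z$. Each $\gamma_n-s_n$ crosses
it, so along the subsequence
$$\liminf\int_{\gamma_n}|z|\,|ds|\ \ge\ (r_2-r_1)\min_{r_1\le|s|\le r_2}|\hat z|>0.$$
This contradiction proves the claim.

The cluster set of the bounded path is connected, and lies in the discrete set
$\{s:t(s)=t_*\}$. So the path converges to a point $s_*$. Inverting $t(s)$ near
$s_*$ expresses $s-s_*$, and then $x,y,z$, as convergent Puiseux series in
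$t-t_*$. This proves Theorem~\ref{global}(i).

\section{Kowalevski analysis.}

\subsection{Leading behaviours.}

\begin{lemma}\label{lead}
At an algebraic singularity, after possibly replacing $w$ by $1/w$, one of the
following holds.
\begin{enumerate}
\item[(a)] $w$ has a limit in $\C^*$, and $E=0$.
\item[(b)] $w$ and $\dot z$ have limits in $\C^*$, and $z\to0$, $J/z\to0$.
\item[(c)] $w\to\infty$, and $(\sigma,u,v,\rho)$ tends to $P_1$, $P_2$ or $P_3$.
If the limit is $P_1$, then $\nu\in\Q$ and $\nu<3$. If it is $P_2$, then
$\mu\in\Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $t_*=0$. Let $\gamma$ and $-\delta$ be the orders in $t$ of $z$ and $w$.
They are rational, and we may assume $\delta\ge0$.

If $\delta=0$, then $\dot w/w=o(1/t)$. The first equation~(\ref{motion}) reads
$\nu^2\ddot z+z(\dot w/w)^2=O(1)$, so $\gamma=0$, $\gamma=1$ or $\gamma\ge2$.
For $\gamma=0$, first $\dot J$ and then $\ddot z$ are bounded. The solution
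converges to a point of $\cal P$, and there is no singularity. For $\gamma=1$ we
get (b). For $\gamma\geq2$ every term of the energy tends to zero, and we get (a).

If $\delta>0$, then $T\sim-\nu t/\delta$. For a Puiseux series $f$ of order $d$
we therefore have $f'/f\to-\nu d/\delta$, and $f'\to0$ if $d\ge0$. Taking $f=z$
and $f=T$ in~(\ref{aux}), we see that $\sigma$ and $u-v=u(1-w^{-2})$ have finite
limits. So $v,\rho\to0$, and $(\sigma,u)$ tends to an equilibrium
of~(\ref{plane}) at which $2\sigma+\nu u/2=-\nu/\delta$. This excludes $P_0$.
It gives $\delta=\nu/2$ at $P_1$, and $\delta=2\nu^2/(\nu^2+3)$ at $P_2$.
Finally, at $P_1$ the order of $u$ is positive, so $\nu-3=\lim u'/u<0$.
\end{proof}

Let us deduce the second half of Theorem~\ref{local}. Assume $\mu\notin{\cal M}$.
In case (c) the limit is $P_3$, or it is $P_2$ with $\nu<3$. In both cases it
has an eigenvalue with positive real part: for $P_2$ see~(\ref{eig}), and at
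$P_3$ the linear part of~(\ref{plane}) has trace $\nu$. As
$t'\sim-\nu t/\delta$, the flow in positive real time $\tau$ leads to the
singularity from every nearby $t$, with $|t|$ decreasing.

Case (b) is similar. Use the coordinates $z$, $w$, $A=\dot z$, $B=J/z$, and a
time $s$ with $dt/ds=-z/A\sim-t$. The vector field is holomorphic near the limit
point and vanishes there. Since $z_s=-z$ and $B_s=B+O(z)$, it has the
eigenvalue $+1$.

By the centre-stable manifold theorem, each of these equilibria has a
neighbourhood such that the points whose forward orbit stays in it lie on a $C^1$
submanifold of positive codimension. Countably many such neighbourhoods cover
all the equilibria concerned. Adding $\{E=0\}$ and the images under $w\to1/w$,
we get a null set ${\cal N}\subset{\cal P}$ such that every solution lies in
$\cal N$ for all $t$ near an algebraic singularity. The initial condition of such
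a solution is then sent into $\cal N$ by the flow along some polygonal path with
vertices in $\Q+i\Q$. There are countably many such flow maps, and each is a
local biholomorphism. So these initial conditions form a null set.

\subsection{Convergent expansions.}

Let $\mu\neq8$. Put $P=P_1$ if $\nu<3$, and $P=P_2$ if $\nu>3$. By~(\ref{eig}),
all the eigenvalues $-\lambda_j$ at $P$ are negative, and so is the value
$-\lambda$ of $T'/T$. We show that the sink $P$ is holomorphically linearizable,
even when its eigenvalues are resonant. This replaces the compatibility conditions
of the Kowalevski recursion.

Call \emph{unit} a holomorphic function near $P$ equal to $1$ at $P$. Suppose
that $f'=(c+\phi)f$, where $\phi$ is holomorphic and $\phi(P)=0$. The integral
$\Phi$ of $\phi$ along the forward orbit converges uniformly near $P$, and
$\Phi'=-\phi$. Thus, along each solution,
\begin{equation}
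f=\mbox{const}\cdot e^{c\tau}\cdot\mbox{unit},
\label{unit}
\end{equation}
the unit being $e^{-\Phi}$. At $P_1$ this applies to all four coordinates
$q,u,v,\rho$, and linearizes the field. At $P_2$ it applies to $q$ and $\rho$.
The remaining eigenvalue $-\lambda_1=(9-\nu^2)/(2\nu)$ is the one closest to
zero. Let $l$ be the corresponding linear eigenform. The nonlinear terms are
$O(e^{-3\lambda_1\tau/2})$ along the orbits, so $e^{\lambda_1\tau}l$ has a limit
along them, uniformly near $P$. This limit is the third linearizing coordinate.

In both cases we have coordinates $X_j$ with $X_j'=-\lambda_jX_j$. Apply
(\ref{unit}) to $T$ and integrate term by term. This gives
$t-t_0=\mbox{const}\cdot e^{-\lambda\tau}U$ with $U$ a unit. The functions
$X_jU^{r_j}$, where $r_j=\lambda_j/\lambda$, are again coordinates. Along each
solution they are equal to $a_j(t-t_0)^{r_j}$ for some constants $a_j$.
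Applying~(\ref{unit}) to $x_\pm$, we obtain
\begin{equation}
x_\pm=A_\pm\,(t-t_0)^{p_\pm}\,
\Phi_\pm\big(a_1(t-t_0)^{r_1},\,a_2(t-t_0)^{r_2},\dots\big),
\label{series}
\end{equation}
with $A_\pm\neq0$ and with convergent power series $\Phi_\pm$ such that
$\Phi_\pm(0)=1$. The same holds for $z$, with exponent $(p_++p_-)/2$. The
exponents are
$$
\begin{array}{llll}
\mu<8:& p_+=\dfrac{1-\nu}2,& p_-=\dfrac{1+\nu}2,\quad&
r_j=1,\ \dfrac{3-\nu}2,\ \dfrac{3+\nu}2,\ \dfrac32;\\[3mm]
\mu>8:& p_+=-\dfrac{2\mu-4}{\mu+4},\quad& p_-=2,&
r_j=\dfrac{\mu-8}{\mu+4},\ \dfrac{2\mu-4}{\mu+4},\ \dfrac{2\mu+2}{\mu+4}.
\end{array}
$$
Formula~(\ref{series}) holds for every initial condition whose reduced
coordinates are close to $P$, hence on a non empty open subset of $\cal P$. For
$\mu\in{\cal M}$ all the exponents are rational, and Theorem~\ref{local} is
proved.

\subsection{The case $M/m=8$.}\label{eight}

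Here $\nu=3$ and $P_1=P_2$. Near this point we have $u'/u=3(\sigma+1+u-v)$ and
$\sigma=-1-u/2+O(|u|^2+|q|+|v|+|\rho|)$. For small $\epsilon$, let $\cal B$ be
the open set near $P_1$ defined by
$$\Re(-1/u)>1/\epsilon,\qquad |q|,|v|,|\rho|<\epsilon|u| .$$
On $\cal B$ we have $(-1/u)'=\frac32+O(\epsilon)$. The logarithmic derivatives
of $q/u$, $v/u$, $\rho/u$ are $-2+O(\epsilon)$, $-6$, $-3$. So an orbit starting
in $\cal B$ stays there and tends to $P_1$ as $\tau\to+\infty$. For a solution
of the machine, $w\to\infty$, and the path in $t$ has finite length because
$T'/T\to-2$. Its end point is not algebraic, since Lemma~\ref{lead}(c) would
require $\nu<3$. This gives the open set of Theorem~\ref{global}(ii) for $\mu=8$.

\section{The non integrable case.}

We now look for a path along which $(\sigma,u)$ keeps returning to a fixed compact
set while $\rho$ decreases geometrically. By~(\ref{level}) such a path takes a
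finite time $t$.

\subsection{Holonomy of the invariant curves.}

The curves $L$ and $Q$ are graphs over the $\sigma$ line. On them $\sigma'$
vanishes only at $\sigma=\pm1$ and, for $Q$, at $\sigma=-3/\nu$. Take $\sigma$ as
independent variable, and solve~(\ref{plane}) along loops based at $\sigma=0$
which avoid these points. We get two groups of germs of holomorphic maps of the
$u$ line: the holonomy group $\Gamma_L$ at $u=0$, and $\Gamma_Q$ at $u=-1$.

A germ $f(\xi)=\xi+c\,\xi^{k+1}+\cdots$ with $c\ne0$, $k\geq1$ is called
\emph{parabolic of order} $k$. It is the time one map of a unique formal vector
field $V(\xi)\partial_\xi$ with $V=c\,\xi^{k+1}+\cdots$. We write $\res f$ for
the residue of $d\xi/V$. It is independent of the coordinate and depends only on
the $(2k+1)$-jet of $f$.

For $j=0,\pm1$ let
$$G_j=\sqrt{\sigma^2-1}\,\Big(\frac{\sigma-1}{\sigma+1}\Big)^{j\nu/2}
=\sigma-j\nu+\frac{j^2\nu^2-1}{2\sigma}+\cdots\qquad(\sigma\notin[-1,1]).$$
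Define $F_j$ and $c_j$ by $(F_1,F_0,F_{-1})=(u,\rho,v)/q$ and $F_j=c_jG_j$. We
have $F_j'/F_j=\sigma+j\nu$ and $\sigma'=\sigma^2-1+qS$, where
$$S=\tfrac12(1+\nu\sigma)F_1+\tfrac12(1-\nu\sigma)F_{-1}-\mu F_0 .$$
Since $\sigma^2-1=q(1+F_1+F_{-1}-2\mu F_0)$, the full system~(\ref{red}) takes
the form
\begin{equation}
\frac{d\log c_j}{d\sigma}=-\frac{\sigma+j\nu}{\sigma^2-1}\;
\frac{S}{1+F_1+F_{-1}-2\mu F_0+S}.
\label{cj}
\end{equation}
Let $\gamma_\infty$ be the loop which goes up from $0$ to $2i$, turns once
counterclockwise around $|\sigma|=2$, and comes back down. The $G_j$ return to
their initial values along it.

On $\Pi$, with $\ell=(1+\nu\sigma)/2$, equation~(\ref{cj}) becomes
$$d(1/c_1)=\frac{\ell\,dG_1}{1+(1+\ell)G_1c_1}
=\ell\,dG_1-c_1\,\ell(1+\ell)G_1\,dG_1+O(c_1^2).$$
From $G_1=\sigma\exp\big(-\frac\nu\sigma-\frac1{2\sigma^2}
-\frac{\nu}{3\sigma^3}-\cdots\big)$ and
$d\big((\sigma^2-1)G_1^2\big)=(4\sigma+2\nu)G_1^2\,d\sigma$ we get, on
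$\gamma_\infty$,
$$\oint G_1d\sigma=\pi i\mu,\qquad \oint G_1^2d\sigma=-\frac83\pi i\nu\mu,
\qquad\oint\sigma G_1^2d\sigma=-\frac\nu2\oint G_1^2d\sigma .$$
Put $a=\pi i\nu\mu/2$. Integration by parts gives $\oint\ell\,dG_1=-a$ and
$$\oint\ell(1+\ell)G_1dG_1=-\frac\nu4\oint(2+\nu\sigma)G_1^2d\sigma
=-\frac{\pi i}3\nu^2\mu(\mu-3).$$
In the coordinate $\zeta=1/(ac_1)$, the holonomy of $\gamma_\infty$ is therefore
\begin{equation}
\zeta\mapsto\zeta-1+\frac{R}{2\pi i\,\zeta}+O(\zeta^{-2}),\qquad
R=\frac{8(\mu-3)}{3\mu}.
\label{R}
\end{equation}
It is parabolic of order $1$ at $\zeta=\infty$, with residue $R/(2\pi i)$. This
is where the value $\mu=3$ is singled out.

\begin{lemma}\label{germs}
If $\mu\neq3,8$, one of the groups $\Gamma_L$, $\Gamma_Q$ contains a parabolic
germ $f$, of some order $k$, with $\res f\ne0$, and a germ $g$ whose multiplier
$\omega$ satisfies $\omega^k\ne1$.
\end{lemma}

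\begin{proof}
In $\Gamma_L$ a loop around $\sigma=1$ has multiplier $e^{i\pi(1+\nu)}$.
With~(\ref{R}) this settles the case where $\nu$ is not an odd integer.

Let now $\nu=2k+3$ with $k\ge1$. At $P_1$ the planar system is a resonant saddle,
$q\,du/dq=u(-k+\cdots)$, whose axes are $L$ and $Q$. We use Dulac's normal form
(see~\cite{MR}): for any $n$, a holomorphic change of the coordinates $q,u$ which
preserves the axes brings the equation to
$$q\frac{d\chi}{dq}=\chi\big(N(\chi)+O(\chi^n)\big),\qquad\chi=q^ku,$$
where $N$ is a polynomial and $N(0)=0$. For large $n$ the remainder does not affect
the jets of the holonomies that we need, so we drop it.

The holonomy of $L$ around $P_1$ is the time $2\pi i$ map of
$\chi N\partial_\chi$. On the other hand $G_1$ is now rational, with $\sigma=-1$
as its only finite pole. So the computation of~(\ref{R}) holds equally for a loop
around $-1$. It follows that $N$ has a simple zero, and that $d\chi/(\chi N)$ has
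residue $R$.

Along the solutions we have
$$\frac{du}u=\Big(1-\frac{k}{N(\chi)}\Big)\frac{d\chi}\chi .$$
On a transversal $u=\mbox{const}$ to $Q$, $\chi$ is a multiple of $q^k$. There
the right hand side becomes a form in $q$ with a pole of order $k+1$ and residue
$k(1-kR)$. Let $f\in\Gamma_Q$ correspond to $k$ turns around $P_1$. It has
multiplier $1$, and is the time $2\pi ik$ map of the vector field dual to this
form. So $f$ is parabolic of order $k$, with $\res f=(1-kR)/(2\pi i)$. This is
not zero, because $\mu\ge24$ gives $R\geq7/3$.

Finally, at $P_0$ we have $q'/q=2$ and $u'/u=2k+6$. A loop in $Q$ around $P_0$
thus has multiplier $\omega=e^{2\pi i/(k+3)}$, and $\omega^k\neq1$.
\end{proof}

\subsection{Expanding return maps.}

\begin{lemma}\label{expand}
Let $\mu\neq3,8$. Arbitrarily close to the fixed point of the group in
Lemma~\ref{germs} there is a closed disc $K$, not containing that point, with the
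following property. For each $u\in K$ there is a loop whose holonomy $h$ is defined
near $u$ and satisfies
$$h(u)\in\operatorname{int}K,\qquad|Dh(u)|>1 .$$
\end{lemma}

\begin{proof}
Let $\xi$ be the translate of $u$ which vanishes at the fixed point. Suppose that
$f$ and $gfg^{-1}$ commute. Then their formal vector fields commute, hence are
proportional, and the leading terms show that the ratio is $\omega^{\pm k}\neq1$.
This is impossible, since the two residues are equal and not zero. So the
commutator $f_2$ of these germs is parabolic, of some order $k_2>k$. Put $f_1=f$
and $k_1=k$. The commutator $f_3$ of $f_1$ and $f_2$ is parabolic of order
$k_3=k_1+k_2$. Write $f_j=\xi+\alpha_j\xi^{k_j+1}+\cdots$.

Let $\phi_j^s$ be the real time flow of $\alpha_j\xi^{k_j+1}\partial_\xi$. For
small $s\in\mathbb{R}^3$ put
$\phi_s=\phi_1^{s_1}\circ\phi_2^{s_2}\circ\phi_3^{s_3}$. For $|\xi_0|=1$,
consider the map
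$$s\mapsto\big(\phi_s(\xi_0),\ \log|D\phi_s(\xi_0)|\big)\in\C\times\mathbb{R}.$$
With $e_j=\alpha_j\xi_0^{k_j}$, its partial derivatives at $s=0$ are
$(\xi_0e_j,(k_j+1)\Re e_j)$. They are independent exactly when
$$\det\big(e_j,\ \bar e_j,\ k_j(e_j+\bar e_j)\big)_{j=1,2,3}\neq0 .$$
This determinant is a trigonometric polynomial in $\arg\xi_0$. Its term of
frequency $k_2+k_3-k_1$ is $\pm(k_3-k_2)\bar e_1e_2e_3$, so we can fix $\xi_0$
where it does not vanish. By the implicit function theorem there are $\delta>0$
and a small closed disc $K_0$ centred at $\xi_0$ such that, for each
$\xi\in K_0$, some small $s$ satisfies
$$\phi_s(\xi)=\xi_0,\qquad\log|D\phi_s(\xi)|=\delta .$$

Now
$\epsilon^{-1}f_j(\epsilon\xi)=\xi+\epsilon^{k_j}(\alpha_j\xi^{k_j+1}+O(\epsilon))$
is one step of Euler's method for $\phi_j$. Put
$n_j=\lfloor s_j\epsilon^{-k_j}\rfloor$ and
$h=f_1^{n_1}\circ f_2^{n_2}\circ f_3^{n_3}$. As $\epsilon\to0$, the map
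$\epsilon^{-1}h(\epsilon\xi)$ converges to $\phi_s(\xi)$, uniformly for small $s$
and for $\xi$ near $\xi_0$. So does its derivative, by Cauchy's formula. All
intermediate iterates are $O(\epsilon)$, hence lie in a disc where the
$f_j^{\pm1}$ are the holonomies of fixed loops. For small $\epsilon$ the disc
$K=\epsilon K_0$ has the required property.
\end{proof}

\subsection{Accumulation of singularities.}\label{accum}

Let $\mu\neq3,8$. The planar solutions along the loops of Lemma~\ref{expand}
satisfy $uq\sigma'\ne0$. So the same loops define, for small $\rho$, holomorphic
return maps of the section $\sigma=0$ of the cone:
$$\tilde u=h(u)+O(\rho),\qquad\tilde\rho=\rho\,\big(H(u)+O(\rho)\big),\qquad
H=\exp\int(3\sigma+\nu u)\,d\tau .$$
Expansion in $u$ forces contraction in $\rho$. Indeed the divergence
of~(\ref{plane}) is
$$5\sigma+\nu+\frac52\nu u=\frac{u'}u+\frac52\,\frac{q'}q-(3\sigma+\nu u).$$
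By Liouville's formula, $Dh(u)$ is the exponential of the integral of the
divergence, times the ratio of the initial to the final value of $\sigma'$. On
the section, in $\Pi$, we have $\sigma'=u/2-1$ and $q=-1-u$. Therefore
\begin{equation}
|H(u)|\,\Lambda(h(u))=\frac{\Lambda(u)}{|Dh(u)|},\qquad
\Lambda(u)=\frac{|1-u/2|}{|u|\,|1+u|^{5/2}} .
\label{density}
\end{equation}

The conditions in Lemma~\ref{expand} are open and $K$ is compact. Hence there are
finitely many loops, and numbers $\epsilon>0$, $\beta<1$, such that every point
of
$${\cal U}=\{\sigma=0,\ u\in K,\ 0<|\rho|\Lambda(u)<\epsilon\}$$
is sent back into $\cal U$ by one of the loops, with
$|\tilde\rho|\Lambda(\tilde u)\le\beta|\rho|\Lambda(u)$. During these excursions
$\sigma$, $u^{\pm1}$, $q^{\pm1}$ and $\int|d\tau|$ are uniformly bounded, so
$\rho$ changes by a bounded factor.

Start from any point of $\cal U$, with any energy $E\ne0$, and iterate. During the
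$n$-th excursion $\rho=O(\beta^n)$. By~(\ref{level}) the length of this excursion
in the $t$ plane is $\int|T||d\tau|=O(\beta^n)$. The whole path thus has finite
length, and ends at some $t_*$. By~(\ref{level}) again, $z$ and $x_-$ tend to
zero, while $|x_+|$ stays between two positive constants.

On a disc of fixed small radius in $\tau$ around each return point, $\sigma$ is
small and $(\log x_+)'=\sigma+\nu$ is close to $\nu$. Each excursion leaves this
disc, because its loop is not contractible. So $x_+$ varies by at least a fixed
amount during each excursion, and has no limit. A bounded Puiseux series has a
limit, hence $t_*$ is a non algebraic singularity. As the section is transverse
to the flow, we have obtained the open set of Theorem~\ref{global}(ii).

To finish the proof of (iii), we check that every point of $K$ can be led in
$\Pi$ into a given neighbourhood of the sink $P$, provided $K$ was chosen close
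enough to the fixed point. If $\nu<3$, then $K$ is near $L$, and we follow $L$ to
$P_1$. If $\nu>3$ and $K$ is near $Q$, we follow $Q$ to $P_2$. If $\nu>3$ and $K$
is near $L$, we first follow $L$ into a small bidisc $|q|,|u|\le\delta$ around
the saddle $P_1$. There $|q|$ decreases and $|u|$ increases exponentially in real
time $\tau$. A point with very small $u\ne0$ leaves the bidisc at $|u|=\delta$
with very small $q$, and we then follow $Q$ to $P_2$.

By compactness, and after decreasing $\epsilon$, the same is true for the points
of $\cal U$, with $T$ changing by a bounded factor and $\int|d\tau|$ bounded.
Near $P$, $T$ decays exponentially. So a path of length $O(\beta^n)$ leads from
the $n$-th return point to a singularity of the form~(\ref{series}).

\subsection{Real motions.}

Let $\mu\neq3$. Let $\cal W$ be the open set of points of the cone, with
$\rho q\neq0$, which the complex flow can carry into the interior of $\cal U$ in
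the section, or into $\cal B$ if $\mu=8$. All the corresponding solutions have
the singularities described above. It remains to show that, for a suitable choice
of $K$, $\cal W$ contains a physical point.

On the section $\sigma=0$ we use the coordinates $\zeta=1/(ac_1)$ and
$b=c_0/c_1$, for large $\zeta$ and $|b|\le2$. Note that $c_{-1}=b^2c_1$. At the
base point of $\gamma_\infty$ we have $G_0=i$ and $|G_1|=1$, so
$$|w|=\frac1{|b|},\qquad\frac b\zeta=\frac{\pi\nu\mu}{4E}\,z .$$
For $E>0$, a point with large $\zeta$ is thus physical as soon as
\begin{equation}
|b|=1,\qquad b/\zeta>0 .
\label{real}
\end{equation}
Indeed $\theta$ is then real, $\dot z=0$, $z/E$ is small and positive, and the
energy relation gives $\dot\theta^2>0$.

Taking residues at infinity in~(\ref{cj}), we find that along $\gamma_\infty$ the
function $\log c_j$ increases by
$$a\big[(2j-1)c_1+4jc_0+(2j+1)c_{-1}\big]+O(c_1^2).$$
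The return map of the inverse loop is therefore
\begin{equation}
\Psi:\quad\zeta\mapsto\zeta+(1+b)(1+3b)+O(\zeta^{-1}),\qquad
b\mapsto b\Big(1+\frac{2(1+b)^2}\zeta+O(\zeta^{-2})\Big).
\label{Psi}
\end{equation}
It preserves $\cal W$. We use it to stretch a small disc until it
meets~(\ref{real}).

\medskip\noindent\emph{The initial disc.}
Call a point of $\Pi$ \emph{good} if the planar flow carries it to
$\{0\}\times\operatorname{int}K$, or into $\cal B$ if $\mu=8$. All nearby points
of the cone with $\rho q\neq0$ are then in $\cal W$. We can arrange to have a good
point on the section with $\zeta=\zeta_0$ as large as we wish. This is clear if
$K$ is near $L$. If $K$ is near $Q$, we pass the saddle $P_1$ as in
Section~\ref{accum}, but backwards. If $\mu=8$, we start in ${\cal B}\cap\Pi$
with $u$ very small and $|q|=\epsilon|u|/2$, where $\epsilon$ is as in
Section~\ref{eight}. After a backward time $O(\log(1/|u|))$, $|q|$ reaches a
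fixed small size. Meanwhile $u$ changes by a bounded factor, because
$u'/u=O(|u|+|q|)$. We then follow $L$ to the section.

We can also keep $\arg\zeta_0$ away from $\pi$, by an amount depending only on
$\nu$. If $\nu$ is not an odd integer, we apply if necessary the loop around
$\sigma=1$. If $\nu$ is odd, $G_1(0)$ is real and $a$ is imaginary, so complex
conjugation of $(\sigma,u,\rho)$ changes $\zeta$ into $-\bar\zeta$. Conjugation
preserves~(\ref{red}) and $\cal B$, and we may replace $K$ by its conjugate.

With these choices the orbit of $(\zeta_0,0)$ under $\Psi$ stays in the domain
of~(\ref{Psi}), and $\zeta_n/n\to1$. Choose a small $\eta>0$ and a sector
$\Sigma=\{|\zeta|>Z_0,\ |\arg\zeta|<\pi/6\}$ with $Z_0$ large. For
$\zeta\in\Sigma$ and $|b|\le\eta$, the map $\Psi$ keeps $\zeta$ in $\Sigma$,
increases $\Re\zeta$ by at least $1/2$, and multiplies $|b|$ by at least
$1+1/|\zeta|$. Take a small disc in $\{\zeta=\zeta_0\}$, apply $\Psi$ a finite
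number of times, and shrink the image. We get a holomorphic graph $D$ over
$\{|b|\le r\}$, with $r<\eta$ and $\zeta\in\Sigma$, which lies in $\cal W$ except
for its centre.

\medskip\noindent\emph{Stretching to size $\eta$.}
Parametrize $D$ by $b_0$, and let $(\zeta_j,b_j)$ be the iterates of its points.
Let $\Omega_n$ be the set of $b_0$ such that $|b_j|<\eta$ for all $j\le n$. On
it $\zeta_j=O(j+1)$, so $\prod_{j<n}(1+1/|\zeta_j|)$ tends uniformly to infinity.
Hence $\Omega_n\subset\{|b_0|<r/2\}$ for large $n$. Since $|b_j|$ increases with
$j$, the map $b_n:\Omega_n\to\{|b|<\eta\}$ is proper. It has a single zero, which
is simple, so it is biholomorphic. Thus $\Psi^n(\Omega_n)$ is a graph over
$\{|b|<\eta\}$. Summing~(\ref{Psi}) and using $|b_j|\le|b_n|$, we find on this
graph
\begin{equation}
\zeta=n\big(1+O(b)\big)+O(\log n).
\label{graph}
\end{equation}

\medskip\noindent\emph{Stretching to size $1$.}
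Let $\kappa$ run over a small closed disc around $\pi/4$, and fix a large
integer $l$. Take the point of the graph~(\ref{graph}) with
$b=\tan^2(\kappa/l)$, and apply $\Psi$ to it $(l-1)n$ times. In the variables
$Z=\zeta/(ln)$ and $b$, this is Euler's method, with step $1/(ln)$ and over a time
$1-1/l$, for the system
$$\frac{dZ}{ds}=(1+b)(1+3b),\qquad\frac{db}{ds}=\frac{2b(1+b)^2}Z .$$
This system has the solutions
$$b=\tan^2\varphi,\qquad Z=\frac{\tan\varphi}{\tilde\kappa\cos^2\varphi},\qquad
\frac{d\varphi}{ds}=\tilde\kappa=\mbox{const}.$$
Write $\approx$ for equality up to $O(l^{-2})+o(1)$ as $n\to\infty$, uniformly in
$\kappa$. Our initial point has $\varphi=\kappa/l$ and $lZ\approx1$, so
$\tilde\kappa\approx\kappa$. At the final point $\varphi\approx\kappa$, that is
$$b\approx\tan^2\kappa,\qquad b/Z\approx\tfrac12\kappa\sin2\kappa .$$
The map $\kappa\mapsto(\log|\tan^2\kappa|,\ \arg(\kappa\sin2\kappa))$ vanishes at
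$\pi/4$, with invertible differential
$(4\Re d\kappa,\ \frac4\pi\Im d\kappa)$. By invariance of the degree, for large
$l$ and then large $n$, the continuous map
$\kappa\mapsto(\log|b|,\ \arg(b/Z))$ also has a zero. The corresponding point lies
in $\cal W$ and satisfies~(\ref{real}). This completes the proof of
Theorem~\ref{global}.

\subsection{Examples: the ratios $12$ and $15$.}

The ratio $\mu=12$ is not in the list~(\ref{list}). It has $p_+=-5/4$ and
$r_j=1/4,\ 5/4,\ 13/8$, so that (\ref{series}) is a convergent series in
$(t-t_0)^{1/8}$.

The ratio $\mu=15$ was once suspected to be integrable, see~\cite{CNT,BTC}. It has
$p_+=-26/19$ and $r_j=7/19,\ 26/19,\ 32/19$, in agreement with~\cite{BTC}. Here
$R=32/15$, and the loop around $\sigma=1$ has multiplier $-1$, so
Lemma~\ref{germs} holds with $\Gamma_L$. For an open set of real motions, branch
points with $19$ sheets accumulate at a singularity where $x_+$ has no limit.

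\section{Conclusion.}

The Puiseux expansions of the swinging Atwood's machine come from a linearizable
sink of the reduced equations. This sink exists for every $\mu\neq8$, so passing
the weak Painlev\'e test only means that its exponents are rational. This explains
why the test cannot recognize integrability, as was observed in~\cite{BTC}.

The weak Painlev\'e property does recognize it. The obstruction is the residue
$R=8(\mu-3)/(3\mu)$ of the holonomy around a pair of singular points. For
$\mu\neq3,8$ it produces singularities which have no leading power behaviour, and
which a search for series solutions therefore cannot find.

Two questions are left open. We have proved that the solutions with a non
algebraic singularity fill an open set, but not that they are dense. Also, for
$\mu=8$ our non algebraic singularities come from the degenerate equilibrium
$P_1=P_2$, and we do not know whether the accumulation of
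Theorem~\ref{global}(iii) occurs on an open set as well.

\end{document}
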